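# AN OSCILLATION INEQUALITY FOR MULTICLASS QUEUEING NETWORKS AND THE INTERCHANGE OF HEAVY TRAFFIC AND STEADY-STATE LIMITS

Claude

*Autonomous unpublished manuscript*

The stationary distribution of a semimartingale reflecting Brownian motion (SRBM) is routinely used to approximate that of a heavily loaded multiclass queueing network. Justifying this requires an interchange of limits, which has been proved only under hypotheses stronger than those of the underlying heavy traffic theorem. In this paper the interchange is proved for every head-of-the-line discipline whose fluid model has uniform state space collapse with a completely-$\mathcal S$ reflection matrix, provided the SRBM satisfies the Dupuis–Williams stability criterion. Only second moments are needed, and mean queue lengths converge as well. Moments of order $r$ converge when the primitives have bounded moments of order $r+1$, and this order cannot be lowered. The main tool is a deterministic oscillation inequality for the network itself, valid on time intervals of any length. The results apply to (i) FIFO networks of Kelly type and head-of-the-line proportional processor sharing networks, and (ii) re-entrant lines with first-buffer or last-buffer priorities.

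*AMS subject classifications.* 60K25, 60F17, 60J60, 90B15.

*Key words and phrases.* Multiclass queueing network, interchange of limits, oscillation inequality, state space collapse, reflecting Brownian motion.

**1. Introduction.** Bramson [4] and Williams [24] gave a general route to heavy traffic limits for open multiclass queueing networks. If the critical fluid model is uniformly attracted to a suitable cone, and the resulting reflection matrix is completely-$\mathcal S$, then the rescaled queue length process converges to a linear image of an SRBM. Their theorem needs only second moments, but it concerns bounded intervals of rescaled time. In applications one usually wants stationary distributions and their means to converge too. This is the *interchange of limits* problem.

For single-class networks it was solved by Gamarnik and Zeevi [16] under exponential moment conditions, and by Budhiraja and Lee [9] under second moment conditions. Both proofs use the Lipschitz reflection map that produces the queue lengths from the input. A multiclass network has no such map in general.

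The multiclass results therefore carry extra hypotheses. Gurvich [17] treats queue-ratio disciplines, assuming a linear rate of attraction and higher moments. Ye and Yao [25] obtain the interchange for resource sharing networks from a pathwise "bounded workload condition," which must be checked model by model. In [26], the work closest to ours, they treat multiclass networks without that condition. Their hypotheses on the fluid model are of the kind used here, but they need moments of order well above two. Braverman, Dai and Miyazawa [8] need only slightly more than two moments for static priority disciplines. They assume in addition a steady-state form of state space collapse and an algebraic "tightness" condition on the reflection matrix. To our knowledge it has remained open whether the Bramson–Williams hypotheses, together with fluid stability of the SRBM, suffice.

We prove that they do. The starting point is the oscillation inequality of Kang and Williams [18] for a perturbed Skorokhod problem, in which pushing may occur anywhere in a layer around the boundary. The total workload of a network solves such a problem, and the thickness of the layer is the error in state space collapse. We show deterministically that, after an initial transient, this error is a small fraction of the largest queue length or is dominated by the fluctuation of the input. Since the oscillation inequality is linear in the thickness, the error can be absorbed. This gives a bound of the type assumed in [25], for every input path. A one-step comparison across dyadic levels then bounds the stationary tails, with no Lyapunov function.

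Several ingredients come from earlier work. Comparison with fluid solutions on short windows is Bramson's method [4]. Absorbing a multiplicative error by an oscillation inequality is a step in Williams [24], where it is done asymptotically and in probability. Deterministic bounds of a related kind were proved by Gamarnik [15] for subcritical networks, and by Sharifnassab, Tsitsiklis and Golestani [20] for the Max-Weight policy.

Sections 2 and 3 contain the model and the assumptions. Section 4 contains the oscillation inequality, the tail bounds and the main result, Theorem 4.3. In Section 5 we prove that stationary distributions exist and verify the assumptions for four standard disciplines. We do not treat networks without state space collapse, or SRBMs that are positive recurrent but have divergent fluid paths.

1.1. *Notation, terminology and preliminaries.* Vectors are columns, a prime denotes transpose, $\mathbf 1$ is a vector of ones, and $|\cdot|$ is the Euclidean or operator norm. The letters $c,c'$ denote positive constants that may change from line to line. We write $\operatorname{Osc}(f,[s,t])=\sup_{s\le t_1\le t_2\le t}|f(t_2)-f(t_1)|$, and u.o.c. means uniformly on compact time intervals.

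A $J\times J$ matrix $R$ is *completely-$\mathcal S$* if each principal submatrix maps some positive vector to a positive vector. A *P-matrix* is one whose principal minors are positive. P-matrices are completely-$\mathcal S$, and their inverses are P-matrices.

An SRBM with data $(\theta,\Gamma,R)$ is a continuous adapted process $Z=\mathcal X+RY$ in $\mathbb R^J_+$. Here $\mathcal X$ is a Brownian motion, relative to the filtration, with drift $\theta$ and covariance $\Gamma$. The adapted process $Y$ is continuous and nondecreasing, $Y(0)=0$, and $Y_j$ increases only when $Z_j=0$. A *fluid path* for $(\theta,R)$ is a deterministic pair $(w,y)$ with the same properties for $\mathcal X(t)=w(0)+\theta t$.

Let $R$ be completely-$\mathcal S$ and $\Gamma$ positive definite. Fluid paths exist from every point [1], and the SRBM exists and is unique in law [22]. If $w(t)\to0$ for every fluid path, the SRBM has a unique stationary distribution ([13], Theorem 2.6).

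PROPOSITION 1.1. *Let $R$ be completely-$\mathcal S$. There is a constant $c_0$ with the following property. Let $\vartheta\ge0$, let $w,x$ be right continuous with left limits on $[s,t]$, and let $y$ be continuous and nondecreasing. Suppose that $w-x-Ry$ is constant and that, for each $j$, $w_j\ge-\vartheta$ and $y_j$ increases only when $w_j\le\vartheta$. Then*
$$\operatorname{Osc}(w,[s,t])+\operatorname{Osc}(y,[s,t])\le c_0\big(\operatorname{Osc}(x,[s,t])+\vartheta\big).$$

This is Theorem 4.1 of [18] for the orthant; see also [23]. For constant reflection fields the localizing radius in that theorem is arbitrary, and its function $\Pi$ is at most linear by the remark after Lemma A.3 there. The next statement follows from Theorem 5.4 and Proposition 4.1(II) of [18].

PROPOSITION 1.2. *Let $R$ be completely-$\mathcal S$ and $\Gamma$ positive definite. Let $V^n=\mathcal X^n+RY^n$, and let $W^n$ take values in $\mathbb R^J_+$. Suppose that:*

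(i) *$Y^n$ is continuous and nondecreasing, $Y^n(0)=0$, and $Y^n_j$ increases only when $W^n_j=0$;*

(ii) *$V^n-W^n\to0$ u.o.c. in probability;*

(iii) *$\mathcal X^n$ converges in distribution to a Brownian motion with drift $\theta$, covariance $\Gamma$ and initial law $\nu$;*

(iv) *up to an error tending to zero u.o.c. in probability, $\mathcal X^n(t)=\mathcal X^n(0)+\theta^nt+\mathcal M^n(t)$, where $\theta^n\to\theta$, $\mathcal M^n$ is a martingale from $0$ for a filtration to which all these processes are adapted, and $\sup_nE|\mathcal M^n(t)|^2<\infty$ for each $t$.*

*Then $W^n$ converges in distribution to the SRBM with data $(\theta,\Gamma,R)$ and initial law $\nu$.*

**2. Definition of the network.** There are $J$ stations and $K$ classes. Class $k$ is served at station $s(k)$, and $C_{jk}=1_{\{s(k)=j\}}$. Classes in a fixed set $\mathcal A$ receive external arrivals.

DEFINITION 2.1 (*Discipline*). A discipline consists of a countable set of configurations and a rule for updating the configuration at each arrival and service completion. A configuration $z$ determines the queue lengths $Q\in\mathbb Z^K_+$ and service rates $\sigma(z)\in[0,1]^K$. We require that $\sigma_k=0$ if $Q_k=0$, and that $(C\sigma)_j=1$ if station $j$ is not empty. The effort $\sigma_k$ goes to the oldest job in class $k$. Simultaneous events are processed in a fixed order.

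For FIFO, for example, $z$ lists the classes of the jobs at each station in order of arrival. The discipline is fixed throughout.

DEFINITION 2.2 (*Input and run*). An input consists of counting functions $E_k,S_k$, with unit jumps and starting from zero, and sequences $\Phi^k(i)=\sum_{l\le i}\phi^k(l)$. Each $\phi^k(l)$ is zero or a coordinate vector of $\mathbb R^K$, and $E_k=0$ for $k\notin\mathcal A$. An input and an initial configuration determine a run by
$$T(t)=\int_0^t\sigma(z(s))\,ds,\qquad D_k(t)=S_k(T_k(t)),$$
$$Q(t)=Q(0)+E(t)+\sum_k\Phi^k(D_k(t))-D(t).$$
The idle time is $Y(t)=\mathbf 1t-CT(t)$.

A *parameter* $p=(\alpha,m,P)$ consists of arrival rates, positive mean service times, and a substochastic matrix of spectral radius less than one. We require $\alpha_k>0$ exactly when $k\in\mathcal A$. Let $P^k$ be the transposed $k$th row of $P$, and put
$$M=\operatorname{diag}(m),\quad\lambda=(I-P')^{-1}\alpha,\quad\rho=CM\lambda,\quad G=CM(I-P')^{-1}.$$
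The *fluctuation* of an input about $p$ is
$$\delta_p(t)=1+\sum_k\Big(\sup_{s\le t}|E_k(s)-\alpha_ks|+\sup_{s\le t}\Big|S_k(s)-\frac{s}{m_k}\Big|+\max_{i\le S_k(t)}|\Phi^k(i)-iP^k|\Big).$$

A run observed from time $s$ onward is again a run. Its input consists of the increments of $E_k$, $S_k$ and $\Phi^k$ after $s$, $T_k(s)$ and $D_k(s)$, respectively. Since $T_k(s)\le s$, the fluctuation of this *shifted* input up to time $t-s$ is at most $2\delta_p(t)$.

Define
$$N(t)=E(t)-\alpha t+\sum_k\big(\Phi^k(D_k(t))-D_k(t)P^k\big)-(I-P')\big(D(t)-M^{-1}T(t)\big).\tag{1}$$
Then
$$Q(t)=Q(0)+\alpha t-(I-P')M^{-1}T(t)+N(t),\qquad\sup_{s\le t}|N(s)|\le c\,\delta_p(t),\tag{2}$$
and consequently
$$|M^{-1}T(t)-\lambda t|+|D(t)-\lambda t|\le c\big(\delta_p(t)+|Q(0)|+|Q(t)|\big).\tag{3}$$
The constants are locally uniform in $p$.

DEFINITION 2.3 (*Stochastic network*). The *primitives* are mutually independent i.i.d. sequences of positive interarrival times $\xi_k(i)$ for $k\in\mathcal A$, positive service times $\zeta_k(i)$, and routing vectors $\phi^k(i)$. Their means are $1/\alpha_k$, $m_k$ and $P^k$.

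The state is $X=(z,u,v)$. Here $u_k$ is the time to the next external class $k$ arrival, and $v_k$ is the residual service time of the oldest class $k$ job, with $v_k=0$ if there is none. The initial state is independent of the primitives. The gaps between jumps of $E_k$ are $u_k(0),\xi_k(1),\xi_k(2),\dots$. Those of $S_k$ are $v_k(0),\zeta_k(1),\zeta_k(2),\dots$, with $v_k(0)$ omitted if it is zero.

The process $X$ is Markov. We say that an interarrival time is *drawn* at the arrival that begins it. A service time is drawn when its job becomes the oldest in its class, and a routing vector is drawn at the corresponding service completion.

**3. Assumptions on the discipline and the primitives.**

3.1. *Assumptions on the discipline.* Fix a parameter $p$. From now on, $\alpha,M,P,\lambda,\rho,G$ without decoration refer to it, and $W=CMQ$. Note that $Y_j$ increases only when $W_j=0$.

DEFINITION 3.1. A *fluid limit* is a u.o.c. limit $\bar Q$ of $Q^i(L_i\,\cdot)/L_i$, where $L_i\to\infty$ and the runs $Q^i$ satisfy $\delta^i_p(L_it)/L_i\to0$ for every $t$.

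Since $T$ is Lipschitz, (2) shows that any such sequence with $|Q^i(0)|/L_i$ bounded has a subsequence converging to a continuous fluid limit. If $\bar Q$ is a fluid limit, so is $\bar Q(\beta\,\cdot)/\beta$ for each $\beta>0$.

(A1) $\lambda>0$ and $\rho=\mathbf 1$.

(A2) There are a nonnegative $K\times J$ matrix $\Delta$ with $CM\Delta=I$, and a bounded nonincreasing function $h$ tending to zero, such that every fluid limit with $|\bar Q(0)|\le1$ satisfies
$$|\bar Q(t)-\Delta CM\bar Q(t)|\le h(t),\qquad t\ge0.$$

(A3) $G\Delta$ is invertible and $R=(G\Delta)^{-1}$ is completely-$\mathcal S$.

We write $\varepsilon=Q-\Delta W$ for the error in state space collapse. By scaling, every fluid limit satisfies
$$|\bar\varepsilon(t)|\le h(0)|\bar Q(0)|.\tag{4}$$

REMARK. Assumption (A2) is implied by the uniform convergence condition of [4, 6] for any set of fluid model equations that the fluid limits satisfy. No rate is required of $h$. Assumption (A3) is the condition used in [24].

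3.2. *Assumptions on the primitives.* We consider stochastic networks $X^n$, $n\ge1$, with parameters $p^n$, and write $\delta_n=\delta_{p^n}$.

(A4) $p^n\to p$ and $n(\mathbf 1-\rho^n)\to b$. Every fluid path for $(-Rb,R)$ satisfies $w(t)\to0$.

(A5) The squares of the interarrival and service times are uniformly integrable in $n$, and their variances converge to $\gamma^a_k$ and $\gamma^s_k$. The matrix $\Gamma=RG\Sigma G'R'$ is positive definite, where $\gamma_k^a=0$ for $k\notin\mathcal A$ and
$$\Sigma=\operatorname{diag}(\alpha_k^3\gamma^a_k)+\sum_k\lambda_k\big(\operatorname{diag}(P^k)-P^k(P^k)'\big)+(I-P')\operatorname{diag}\Big(\frac{\lambda_k\gamma^s_k}{m_k^2}\Big)(I-P).$$

REMARK. The matrix $\Gamma$ is positive definite if every $\gamma^s_k>0$. The second sentence of (A4) is the only hypothesis beyond those used for the process limit. Some such hypothesis is needed, since the SRBM must have a stationary distribution. For $J\le3$ it is equivalent to positive recurrence of the SRBM [7].

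**4. Interchange of limits.** Assumptions (A1)–(A3) are in force throughout this section.

4.1. *Oscillation inequality.* Everything in this subsection is deterministic. Quantities computed from a second parameter $\tilde p$ carry a tilde. Put $V=R\tilde GQ$. Applying $R\tilde G$ to (2) for $\tilde p$, and using $RG\Delta=I$, we get
$$V(t)=V(0)+R(\tilde\rho-\mathbf 1)t+R\tilde G\tilde N(t)+RY(t),\tag{5}$$
$$V-W=R(\tilde G-G)Q+RG\varepsilon.\tag{6}$$
Thus Proposition 1.1 applies to $(V,Y)$ on any interval, with $\vartheta$ equal to the supremum of $|V-W|$ there. The first lemma controls this thickness.

LEMMA 4.1. *For each $\eta>0$ there are $a,\kappa>0$ and a neighborhood $\mathcal N$ of $p$ with the following property. If $\tilde p\in\mathcal N$, $0\le t\le aL$, and a run satisfies $|Q(0)|\le L$ and $\delta_{\tilde p}(t)\le\kappa L$, then*

(a) $|\varepsilon(t)|\le h(0)|Q(0)|+\eta L$;

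(b) $|\varepsilon(t)|\le\eta L$ *if* $t=aL$.

PROOF. Choose $a>0$ with $h(a)<\eta$. If no $\kappa$ and $\mathcal N$ work, there are counterexamples with $\tilde p_i\to p$, $t_i\le aL_i$ and $\delta^i_{\tilde p_i}(t_i)/L_i\to0$. Since fluctuations are at least one, $L_i\to\infty$. Also
$$\delta^i_p(t_i)\le\delta^i_{\tilde p_i}(t_i)+c|\tilde p_i-p|\big(t_i+\delta^i_{\tilde p_i}(t_i)\big)=o(L_i).$$

We now alter the unused part of each input. After time $t_i$, let $E_k$ and $S_k$ jump at spacings $1/\alpha_k$ and $m_k$. After index $S_k(t_i)$, route class $k$ jobs by a sequence with bounded discrepancy from $P^k$; always choosing the destination furthest behind its quota gives one. The run on $[0,t_i]$ is unchanged, and now $\sup_t\delta^i_p(t)=o(L_i)$.

Along a subsequence, $t_i/L_i\to\bar t$ and the rescaled runs converge to a fluid limit with $|\bar Q(0)|\le1$. Either $|\bar\varepsilon(\bar t)|\ge h(0)|\bar Q(0)|+\eta$, contradicting (4), or $|\bar\varepsilon(a)|\ge\eta$, contradicting (A2). □

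THEOREM 4.1 (Oscillation inequality for networks). *There are a constant $c_1$ and a neighborhood $\mathcal N$ of $p$ such that, for every $\tilde p\in\mathcal N$, every run and every $t\ge0$,*
$$\sup_{s\le t}|Q(s)|\le c_1\big(|Q(0)|+\delta_{\tilde p}(t)+|\tilde\rho-\mathbf 1|\,t\big).\tag{7}$$

PROOF. Let $\eta\in(0,1)$, to be chosen below, and take $a,\kappa,\mathcal N$ from Lemma 4.1. Shrink $\mathcal N$ so that it lies in a fixed compact neighborhood of $p$ and $|\tilde G-G|\le\eta$ on it. Put
$$q=\sup_{s\le t}|Q(s)|<\infty,\qquad\delta=\delta_{\tilde p}(t),\qquad L=\max(q,2\delta/\kappa).$$

For $s\le\min(t,aL)$, apply Lemma 4.1(a) to the run itself. For $aL<s\le t$, apply Lemma 4.1(b) to the run shifted by $s-aL$. That run starts with $|Q|\le L$, and its fluctuation up to time $aL$ is at most $2\delta\le\kappa L$. The two cases give
$$\sup_{s\le t}|\varepsilon(s)|\le h(0)|Q(0)|+\eta L.$$
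By (6), $\vartheta=\sup_{s\le t}|V(s)-W(s)|\le c(|Q(0)|+\eta L)$. Proposition 1.1 and (5) give
$$\sup_{s\le t}|V(s)|\le c\big(|Q(0)|+\delta+|\tilde\rho-\mathbf 1|t+\vartheta\big).$$
Since $|Q|\le|\Delta|(|V|+\vartheta)+|\varepsilon|$, we obtain
$$q\le c'\big(|Q(0)|+\delta+|\tilde\rho-\mathbf 1|t+\eta L\big),$$
where $c'\ge1$ does not depend on $\eta$. Take $\eta=1/(2c')$. Then $c'\eta L\le q/2+\delta/\kappa$, and (7) follows. □

REMARK. The constant in (7) depends neither on $t$ nor on the input. In particular, if the input stays within a fixed distance of its mean, the queues remain bounded for all time even at critical load.

The next lemma shows that a network below critical load drains, provided its input fluctuates little relative to its initial size.

LEMMA 4.2. *Assume also* (A4). *There are $\tau\ge1$, $\kappa_0>0$ and $n_0$ with the following property. If $n\ge n_0$ and a run satisfies $|Q(0)|\le L$ and $\delta_n(n\tau L)\le\kappa_0L$, then*
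$$|Q(n\tau L)|\le L/4,\tag{8}$$
*and by time $n\tau L$ every class has had a service completion and every class in $\mathcal A$ an external arrival.*

PROOF. Let $t_*$ be as in Lemma A.1. Put $\beta=|CM|c_1(1+|b|)$ and $\tau=1+t_*\beta$. If the lemma fails for this $\tau$, there are counterexamples with $n_i\to\infty$ and $\delta^i_{n_i}(n_i\tau L_i)/L_i\to0$. We use $\tilde p=p^{n_i}$. By Theorem 4.1,
$$\limsup_i\ \sup_{s\le n_iL_it}|Q^i(s)|/L_i\le c_1(1+|b|t),\qquad t\le\tau.\tag{9}$$
By (3), $D^i(n_i\tau L_i)/(n_i\tau L_i)\to\lambda>0$. Likewise $E^i(n_i\tau L_i)/(n_i\tau L_i)\to\alpha$. Hence, for large $i$, it is (8) that fails.

Fix $\eta>0$ and apply Lemma 4.1(b) to shifted runs, with $L$ equal to $(c_1(1+|b|\tau)+1)L_i$. For large $i$ the window length $aL$ is less than $n_iL_i$. As $\eta$ is arbitrary,
$$\sup\{|\varepsilon^i(s)|:n_iL_i\le s\le n_i\tau L_i\}=o(L_i).\tag{10}$$

For $t\in[1,\tau]$ put
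$$w^i(t)=V^i(n_iL_it)/L_i,\qquad y^i(t)=\big(Y^i(n_iL_it)-Y^i(n_iL_i)\big)/L_i.$$
By (5), (6), (9) and (10), these satisfy the hypotheses of Proposition 1.1 with $\vartheta_i\to0$ and with $x^i(t)\to-Rbt$ uniformly. Applying that proposition on subintervals shows that a subsequence converges uniformly to a Lipschitz pair $(w,y)$ with $w\ge0$. If $w_j>0$ on a compact interval, then $y^i_j$ is constant there for large $i$. So $(w,y)$ is a fluid path for $(-Rb,R)$ on $[1,\tau]$.

By (9), $|w(1)|\le\beta$, and Lemma A.1 gives $w(\tau)=0$. With (10), this yields $Q^i(n_i\tau L_i)/L_i\to\Delta w(\tau)=0$, a contradiction. □

4.2. *Tightness result.* We now assume (A4) as well. Regard each coordinate of a routing sequence as a scalar primitive sequence, and put
$$\Xi_n(l)=\max_\chi\ \max_{i\le l}\Big|\sum_{j\le i}\big(\chi(j)-E\chi(j)\big)\Big|,$$
where $\chi$ ranges over the primitive sequences of network $n$. Let $\bar F_n(y)$ be the largest of the probabilities that an interarrival or service time in network $n$ exceeds $y$.

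Take $c_2,c_3$ from Lemma A.2, and put $\omega=\max(1,2c_3/\kappa_0)$. For a state $x=(z,u,v)$ define
$$\|x\|=|Q|+\omega(|u|+|v|).$$
Choose $\kappa_1\in(0,1)$ and $L_0\ge1$ so that
$$c_3(1+\kappa_1L)\le\min\Big(\frac{\kappa_0}{2},\frac1{8K\omega}\Big)L\qquad\text{for all }L\ge L_0,\tag{11}$$
and define the event
$$\mathcal B_n(L)=\{\Xi_n(\lceil c_2n\tau L\rceil)>\kappa_1L\}.$$

LEMMA 4.3. *Let $n\ge n_0$ and $L\ge L_0$. If $\|X^n(0)\|\le L$ and $\mathcal B_n(L)$ does not occur, then*
$$\|X^n(n\tau L)\|\le L/2.$$
*Moreover, each residual time at time $n\tau L$ is at most the largest of the first $\lceil c_2n\tau L\rceil$ terms of its primitive sequence.*

PROOF. By Lemma A.2 and (11),
$$\delta_n(n\tau L)\le c_3(1+\kappa_1L)+c_3L/\omega\le\kappa_0L.$$
So Lemma 4.2 applies. It gives (8) and shows that the initial residual times have expired. With Lemma A.2 this proves the last assertion, and it also gives $\omega(|u|+|v|)\le2K\omega c_3(1+\kappa_1L)\le L/4$ at time $n\tau L$. □

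THEOREM 4.2 (Stationary tail bounds). *Assume* (A1)–(A4). *Let $n\ge n_0$, and let $\pi^n$ be any stationary distribution of $X^n$. The constants below do not depend on $n$, $\pi^n$ or $L$.*

(i) *For $L\ge L_0$,*
$$\pi^n(\|x\|>L/2)\le\sum_{i\ge0}P\big(\mathcal B_n(2^iL)\big).$$

(ii) *If the variances of the primitives are bounded in $n$, then for each $q\ge1$ there are $c,c'$ such that, for all $L>0$,*
$$\pi^n(\|x\|>L)\le c\Big(n\int_{c'L}^\infty\bar F_n(y)\,dy+\Big(\frac nL\Big)^q\Big).\tag{12}$$

(iii) *If the primitives have an exponential moment that is bounded in $n$, then $\pi^n(\|x\|>L)\le c\exp(-c'L/n)$.*

PROOF. Start $X^n$ from $\pi^n$. By stationarity and Lemma 4.3,
$$\pi^n(\|x\|>L/2)=P\big(\|X^n(n\tau L)\|>L/2\big)\le\pi^n(\|x\|>L)+P(\mathcal B_n(L)).$$
Apply this with $L,2L,4L,\dots$. Since $\pi^n(\|x\|>2^iL)\to0$, we get (i).

For (ii) we may assume that $L/n$ exceeds a large constant, since otherwise (12) holds with $c$ large. Then $\kappa_1L/q$ exceeds one and all the means of the primitives. Lemma A.3 gives
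$$P(\mathcal B_n(L))\le c\big(nL\bar F_n(\kappa_1L/q)+(n/L)^q\big).\tag{13}$$
Insert this in (i), and compare the sum with an integral using the monotonicity of $\bar F_n$.

For (iii), Bernstein's maximal inequality gives $P(\mathcal B_n(L))\le c\exp(-c'L/n)$. We sum this bound in (i) for $L/n$ large, and enlarge $c$ to cover the remaining $L$. □

4.3. *Interchange of limits for multiclass networks.* We can now prove the main result.

THEOREM 4.3 (Interchange of limits). *Assume* (A1)–(A5). *For each large $n$, let $X^n$ start from any of its stationary distributions. Let $Z$ be the stationary SRBM with data $(-Rb,\Gamma,R)$.*

(i) *The processes $Q^n(n^2\,\cdot)/n$ converge in distribution to $\Delta Z$. In particular, $Q^n(0)/n\Rightarrow\Delta Z(0)$.*

(ii) $E[Q^n(0)]/n\to\Delta E[Z(0)]$.

(iii) *Let $r>1$, and suppose that the interarrival and service times have moments of order $r+1$ that are bounded in $n$. Then $Ef(Q^n(0)/n)\to Ef(\Delta Z(0))$ for every continuous $f$ with $|f(x)|\le c(1+|x|^r)$.*

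REMARK. The order $r+1$ is optimal. Already in a single-server queue, a finite stationary moment of order $r$ requires a finite service time moment of order $r+1$ [19].

PROOF OF THEOREM 4.3. By (A5), $\bar F_n(y)\le c/y^2$. So (12) and (13), with $q=1$, give for large $A$
$$P(\|X^n(0)\|>An)+P(\mathcal B_n(An))\le c/A.\tag{14}$$
In particular $Q^n(0)/n$ is tight. The identification of the limit follows the plan of [24], with the lemmas above replacing its assumptions on the initial state.

*Step 1. Residual times.* Uniform integrability gives $n^2\bar F_n(\eta n)\to0$ for each $\eta>0$. Hence the largest of $O(n^2)$ interarrival and service times is $o_P(n)$. By (14) and Lemma 4.3, outside an event of probability at most $c/A$, the residual times at time $A\tau n^2$ are bounded by such a maximum. Stationarity and the arbitrariness of $A$ give $|u^n(0)|+|v^n(0)|=o_P(n)$. By Lemma A.2, only $O_P(n^2)$ times are drawn by time $n^2t$. Therefore, for each $t$,
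$$\sup_{s\le n^2t}\big(|u^n(s)|+|v^n(s)|\big)=o_P(n).\tag{15}$$

*Step 2. The input.* Consider the processes
$$\frac{E^n_k(n^2t)-\alpha^n_kn^2t}{n},\qquad\frac{S^n_k(n^2t)-n^2t/m^n_k}{n},\qquad\frac{\Phi^{k,n}(\lfloor n^2t\rfloor)-\lfloor n^2t\rfloor P^{k,n}}{n}.\tag{16}$$
By Step 1, they differ negligibly from the versions with no initial delays, which are independent of $X^n(0)$. The functional central limit theorems for triangular arrays and renewal processes show that they converge jointly to independent Brownian motions.

In particular $\delta_n(n^2t)=O_P(n)$, and Theorem 4.1 gives
$$\sup_{s\le n^2t}|Q^n(s)|=O_P(n).\tag{17}$$
By (3), $T^n(n^2t)/n^2\to M\lambda t$ and $D^n(n^2t)/n^2\to\lambda t$, u.o.c. in probability. Substituting these time changes in (1), we find that $N^n(n^2\,\cdot)/n$ converges to a driftless Brownian motion with covariance $\Sigma$, asymptotically independent of $Q^n(0)/n$.

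*Step 3. State space collapse.* Fix $t,A,\eta>0$, and let $a,\kappa$ be as in Lemma 4.1. Put $L=An$. The limits in (16) are continuous and $aL=o(n^2)$. Hence the fluctuation up to time $aL$ of the input shifted by $s$ is $o_P(n)$, uniformly over $s\le n^2(t+1)$.

On the event that $|Q^n|\le An$ throughout $[0,n^2(t+1)]$, Lemma 4.1(b) therefore gives $|\varepsilon^n|\le\eta An$ throughout $[n^2,n^2(t+1)]$, apart from an event of vanishing probability. Let $\eta\to0$ and then $A\to\infty$, using (17). By stationarity,
$$\sup_{s\le n^2t}|\varepsilon^n(s)|=o_P(n).\tag{18}$$

*Step 4. The limit.* Suppress the index $n$ in this paragraph. Let $D^+_k(t)$ count the class $k$ service times drawn by time $t$, so that $|D^+_k-D_k|\le1$. Then
$$t+u_k(t)=u_k(0)+\sum_{i\le E_k(t)}\xi_k(i),\qquad T_k(t)+v_k(t)=v_k(0)+\sum_{i\le D_k^+(t)}\zeta_k(i).$$
In (1), replace $E_k(t)-\alpha_kt$ by $\sum_{i\le E_k(t)}(1-\alpha_k\xi_k(i))$, and replace $D_k(t)-T_k(t)/m_k$ by $\sum_{i\le D^+_k(t)}(1-\zeta_k(i)/m_k)$. Call the result $\check N$. By these identities and (15), $N-\check N=o_P(n)$ uniformly on $[0,n^2t]$.

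The process $\check N$ is a linear combination of sums of centered primitives, each counted when it is drawn. The time at which a term is drawn, and the history before that time, are determined by the initial state, the other sequences, and the earlier terms of its own sequence. So $\check N$ is a martingale for the filtration generated by the initial state and the draws. The number of draws by time $t$ is dominated by renewal counts, whose means are at most $c(1+t)$ uniformly in $n$ by Lorden's inequality. Hence $E|\check N(t)|^2\le c(1+t)$.

Take a subsequence along which $W^n(0)/n$ converges in law, to $\nu$ say. Rescale (5), with $\tilde p=p^n$, by $n^2$ in time and $n$ in space. Condition (i) of Proposition 1.2 holds by construction. Condition (ii) follows from (6), (17) and (18). Condition (iii) follows from Step 2, and condition (iv) holds with $\mathcal M^n=RG^n\check N^n(n^2\,\cdot)/n$.

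Thus $W^n(n^2\,\cdot)/n$ converges to the SRBM with initial law $\nu$. This limit is stationary, so $\nu$ is the unique stationary distribution, and the whole sequence converges. With (18), this proves (i).

*Step 5. Moments.* Let $r\ge1$, and use (12) with $q>r$. Integrating the tail gives
$$E\Big[\Big(\frac{\|X^n(0)\|}{n}\Big)^r;\ \|X^n(0)\|>An\Big]\le c\,n^{1-r}\int_{c'An}^\infty y^r\bar F_n(y)\,dy+cA^{r-q}.$$
For $r=1$, the first term on the right tends to zero as $n\to\infty$ by (A5). For $r>1$, it does so under the hypothesis of (iii). Letting $A\to\infty$ gives the uniform integrability needed to deduce (ii) and (iii) from (i). □

**5. Applications of the interchange theorem.** We first show that Theorem 4.3 is not vacuous. We then verify its structural assumptions for four disciplines.

5.1. *Existence of stationary distributions.*

THEOREM 5.1. *Assume* (A1)–(A5). *For each $n\ge n_0$,*
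$$\lim_{L\to\infty}\ \sup_{\|x\|\le L}L^{-1}E_x\|X^n(2n\tau L)\|=0.\tag{19}$$
*Consequently, if bounded sets of states are petite, then $X^n$ is positive Harris recurrent and has a unique stationary distribution.*

Bounded sets are petite for the disciplines below when the interarrival distributions have unbounded support and are spread out; see [11] and [5], Section 4.2.

PROOF. Fix $n$ and an integer $j\ge1$. Apply Lemma 4.3 and the Markov property successively at the levels $L,L/2,\dots,2^{-(j-1)}L$, and then twice at the level $2^{-j}L$. The total elapsed time is $2n\tau L$. By (13), $\|X^n(2n\tau L)\|\le2^{-j}L$ with probability tending to one as $L\to\infty$, uniformly over $\|x\|\le L$.

The number of jobs present is at most the initial number plus the number of external arrivals. The square of a residual time is at most its initial square plus the sum of the squares of the times drawn. Standard renewal bounds and Wald's identity therefore give $E_x\|X^n(2n\tau L)\|^2\le cL^2$, with $c$ depending on $n$. The Cauchy–Schwarz inequality now proves (19), since $j$ is arbitrary. The last assertion is Dai's criterion ([11], Theorem 3.1; see also [5], Section 4.2). □

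5.2. *FIFO networks of Kelly type and proportional processor sharing.* A parameter is of *Kelly type* if $m_k$ depends only on $s(k)$. Under head-of-the-line proportional processor sharing (HLPPS), $\sigma_k=Q_k/(CQ)_{s(k)}$ at nonempty stations. In this subsection and the next we make the following assumption.

ASSUMPTION 5.1. Condition (A1) holds, $p^n\to p$, and $n(\mathbf 1-\rho^n)\to b>0$. Condition (A5) holds for the matrix $R$ identified in the relevant proof.

THEOREM 5.2. *Under Assumption 5.1, suppose that the discipline is HLPPS, or that it is FIFO and $p$ is of Kelly type. Then* (A2)–(A4) *hold, and hence so do the conclusions of Theorems 4.1–4.3 and 5.1.*

PROOF. Fluid limits satisfy the usual fluid model equations of [4]. The balance and non-idling equations, and the HLPPS equation for $\dot T_k$, pass to u.o.c. limits directly. For FIFO, let $U_j(t)$ be the actual work at station $j$ at time $t$, and let $A_k$ count all arrivals to class $k$. Every run satisfies
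$$D_k\big(t+U_{s(k)}(t)\big)=Q_k(0)+A_k(t).$$
Under the scaling of Definition 3.1, $U$ converges to $CM\bar Q$, which gives the FIFO fluid equation.

Bramson [2–4] proved that solutions of these equations with $|\bar Q(0)|\le1$ converge, uniformly over all such solutions, to points of $\Delta\mathbb R^J_+$. In both cases
$$\Delta=\Lambda MC'H^{-1},\qquad\Lambda=\operatorname{diag}(\lambda),\qquad H=CM\Lambda MC',$$
and $H$ is diagonal. This gives (A2).

We have $G\Delta=BH^{-1}$ with $B=CM(I-P')^{-1}\Lambda MC'$. For $x\ne0$, write $MC'x=(I-P)g$, so that $g\neq0$. Then
$$x'Bx=g'\Lambda(I-P)g=\tfrac12\sum_{k,l}\lambda_kP_{kl}(g_k-g_l)^2+\tfrac12\sum_k\Big(\alpha_k+\lambda_k\Big(1-\sum_lP_{kl}\Big)\Big)g_k^2.$$
This is positive, because $\lambda>0$ and every class leads to an exit. So $B^{-1}$ has positive definite symmetric part. Hence $R=HB^{-1}$ is a P-matrix, and (A3) holds.

For (A4) we use a linear Lyapunov function, in the spirit of Chen [10]. Along a fluid path, $\dot w=R(\dot y-b)$ and $\dot y_j\dot w_j=0$ almost everywhere. Therefore
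$$\frac{d}{dt}\,b'H^{-1}w=-(\dot y-b)'B^{-1}(\dot y-b)\le-c|\dot y-b|^2.$$
When $w\ne0$, some $\dot y_j$ vanishes, so the right side is at most $-c\min_jb_j^2$. Thus $w$ reaches zero and stays there. □

5.3. *Re-entrant lines.* In a re-entrant line, jobs arrive at class 1 and visit classes $1,\dots,K$ in order. The first-buffer-first-served (FBFS) discipline gives preemptive priority to lower-numbered classes. The last-buffer-first-served (LBFS) discipline gives it to higher-numbered classes.

THEOREM 5.3. *Under Assumption 5.1,* (A2)–(A4) *hold for FBFS and LBFS re-entrant lines. Hence so do the conclusions of Theorems 4.1–4.3 and 5.1.*

PROOF. Let $\ell(j)$ be the class of lowest priority at station $j$, and number the stations so that $\ell$ is increasing. The priority fluid equations say that the classes at a station with at least a given priority receive full effort while they hold fluid. They pass to u.o.c. limits. Bramson and Dai [6] proved uniform convergence of their solutions for FBFS and LBFS, with $\Delta_{kj}=1_{\{k=\ell(j)\}}/m_k$. This gives (A2).

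Here $G\Delta=BH^{-1}$, where now
$$H=\operatorname{diag}(\alpha_1m_{\ell(j)}),\qquad B_{ij}=\alpha_1\sum_{k\ge\ell(j):\,s(k)=i}m_k.$$
These reflection matrices were studied in [12]; we check directly what is needed. Along a fluid path, $x=H^{-1}w$ satisfies $B\dot x=\dot y-b$.

For FBFS, $B$ is lower triangular with positive diagonal, so (A3) holds. Once $x_1,\dots,x_{j-1}$ remain at zero, $B_{jj}\dot x_j=-b_j$ whenever $x_j>0$. Induction on $j$ gives (A4).

For LBFS, $B_{ij}=1$ for $j\le i$ and $B_{ij}<1$ for $j>i$. Subtracting from each row the next one shows that $\det B=\prod_{i<J}(1-B_{i,i+1})>0$. Every principal submatrix has the same form, so $B$ is a P-matrix and (A3) holds.

Finally, consider a time of differentiability at which $x\ne0$, and let $j$ be the largest index with $x_j>0$. Then $\dot y_j=0$ and $\dot x_i=0$ for $i>j$. Row $j$ of $B\dot x=\dot y-b$ gives $\sum_i\dot x_i=-b_j<0$. This proves (A4). □

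## APPENDIX: AUXILIARY LEMMAS

LEMMA A.1. *Under* (A3) *and* (A4), *there is $t_*<\infty$ such that every fluid path for $(-Rb,R)$, on a finite or infinite interval starting at $0$, satisfies $w(t)=0$ for $t\ge t_*|w(0)|$.*

PROOF. The argument is standard (cf. [21]). Paths on finite intervals can be extended, so we consider paths on $[0,\infty)$. By Proposition 1.1 they have a common Lipschitz constant, and those with $|w(0)|\le1$ form a compact set for u.o.c. convergence. The open sets $\{\min_{s\le t}|w(s)|<1/2\}$ increase with $t$ and cover this set. So one of them, with $t=t_1$ say, contains it.

By scaling and iteration, every fluid path reaches zero by time $2t_1|w(0)|$. Suppose that $w(s)\ne0$ after an earlier zero, and let $s_0$ be the last zero before $s$. Restarting the path just after $s_0$ produces a zero in $(s_0,s)$, which is impossible. Take $t_*=2t_1$. □

LEMMA A.2. *Suppose that $p^n\to p$. There are $c_2,c_3$, independent of $n$, with the following property. Let $t\ge1$, $l=\lceil c_2t\rceil$ and $\Xi_n(l)<t$. Then at most $l$ terms of each primitive sequence are drawn by time $t$. Each of the first $l$ interarrival and service times is at most $c_3(1+\Xi_n(l))$, and*
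$$\delta_n(t)\le c_3\big(1+|u(0)|+|v(0)|+\Xi_n(l)\big).$$

PROOF. Choose $c_2$ so that $c_2\mu\ge2$ for every mean interarrival or service time $\mu$ in every network. Consider a sequence with mean $\mu$, and let $S^\circ$ be its renewal counting function with no delay. The sum of its first $l$ terms is at least $2t-\Xi_n(l)>t$, so $S^\circ(t)\le l-1$. This bounds the number of draws.

Any $s\le t$ lies between the partial sums with indices $S^\circ(s)$ and $S^\circ(s)+1$. Hence $|\mu S^\circ(s)-s|\le\mu+\Xi_n(l)$. An initial delay $d$ increases the bound on $|S^\circ(s)-s/\mu|$ by at most $1+d/\mu$. The routing terms in $\delta_n(t)$ involve indices at most $l$, so each is at most $\sqrt K\,\Xi_n(l)$. Finally, each of the first $l$ terms is at most $\mu+2\Xi_n(l)$. □

LEMMA A.3 (Fuk and Nagaev [14]). *Let $\chi_1,\chi_2,\dots$ be i.i.d. and centered, with variance at most $\gamma>0$. For $y>0$ and $q\ge1$,*
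$$P\Big(\max_{i\le l}|\chi_1+\dots+\chi_i|\ge y\Big)\le l\,P(|\chi_1|>y/q)+2\big(eql\gamma/y^2\big)^q.$$

PROOF. Put $d=y/q$. For $s>0$,
$$E\exp\big(s\min(\chi_1,d)\big)\le\exp\big(\gamma(e^{sd}-1)/d^2\big).$$
Apply the maximal inequality for nonnegative supermartingales to the truncated sums, with $e^{sd}=1+yd/(l\gamma)$. They reach $y$ by step $l$ with probability at most $(el\gamma/(yd))^q$. Do the same for $-\chi_i$, and add the probability that some $|\chi_i|$ exceeds $d$. □

## REFERENCES

[1] Bernard, A. and El Kharroubi, A. (1991). Régulations déterministes et stochastiques dans le premier "orthant" de $\mathbb R^n$. *Stochastics Stochastics Rep.* **34** 149–167.

[2] Bramson, M. (1996). Convergence to equilibria for fluid models of FIFO queueing networks. *Queueing Syst.* **22** 5–45.

[3] Bramson, M. (1996). Convergence to equilibria for fluid models of head-of-the-line proportional processor sharing queueing networks. *Queueing Syst.* **23** 1–26.

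[4] Bramson, M. (1998). State space collapse with application to heavy traffic limits for multiclass queueing networks. *Queueing Syst.* **30** 89–148.

[5] Bramson, M. (2008). *Stability of Queueing Networks. Lecture Notes in Math.* **1950**. Springer, Berlin.

[6] Bramson, M. and Dai, J. G. (2001). Heavy traffic limits for some queueing networks. *Ann. Appl. Probab.* **11** 49–90.

[7] Bramson, M., Dai, J. G. and Harrison, J. M. (2010). Positive recurrence of reflecting Brownian motion in three dimensions. *Ann. Appl. Probab.* **20** 753–783.

[8] Braverman, A., Dai, J. G. and Miyazawa, M. (2025). The BAR approach for multiclass queueing networks with SBP service policies. *Stoch. Syst.* **15** 1–49.

[9] Budhiraja, A. and Lee, C. (2009). Stationary distribution convergence for generalized Jackson networks in heavy traffic. *Math. Oper. Res.* **34** 45–56.

[10] Chen, H. (1996). A sufficient condition for the positive recurrence of a semimartingale reflecting Brownian motion in an orthant. *Ann. Appl. Probab.* **6** 758–765.

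[11] Dai, J. G. (1995). On positive Harris recurrence of multiclass queueing networks: A unified approach via fluid limit models. *Ann. Appl. Probab.* **5** 49–77.

[12] Dai, J. G., Yeh, D. H. and Zhou, C. (1997). The QNET method for re-entrant queueing networks with priority disciplines. *Oper. Res.* **45** 610–623.

[13] Dupuis, P. and Williams, R. J. (1994). Lyapunov functions for semimartingale reflecting Brownian motions. *Ann. Probab.* **22** 680–702.

[14] Fuk, D. Kh. and Nagaev, S. V. (1971). Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* **16** 643–660.

[15] Gamarnik, D. (2000). Using fluid models to prove stability of adversarial queueing networks. *IEEE Trans. Automat. Control* **45** 741–746.

[16] Gamarnik, D. and Zeevi, A. (2006). Validity of heavy traffic steady-state approximations in generalized Jackson networks. *Ann. Appl. Probab.* **16** 56–90.

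[17] Gurvich, I. (2014). Validity of heavy-traffic steady-state approximations in multiclass queueing networks: The case of queue-ratio disciplines. *Math. Oper. Res.* **39** 121–162.

[18] Kang, W. and Williams, R. J. (2007). An invariance principle for semimartingale reflecting Brownian motions in domains with piecewise smooth boundaries. *Ann. Appl. Probab.* **17** 741–779.

[19] Kiefer, J. and Wolfowitz, J. (1956). On the characteristics of the general queueing process, with applications to random walk. *Ann. Math. Statist.* **27** 147–161.

[20] Sharifnassab, A., Tsitsiklis, J. N. and Golestani, S. J. (2020). Fluctuation bounds for the Max-Weight policy with applications to state space collapse. *Stoch. Syst.* **10** 223–250.

[21] Stolyar, A. L. (1995). On the stability of multiclass queueing networks: A relaxed sufficient condition via limiting fluid processes. *Markov Process. Related Fields* **1** 491–512.

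[22] Taylor, L. M. and Williams, R. J. (1993). Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant. *Probab. Theory Related Fields* **96** 283–317.

[23] Williams, R. J. (1998). An invariance principle for semimartingale reflecting Brownian motions in an orthant. *Queueing Syst.* **30** 5–25.

[24] Williams, R. J. (1998). Diffusion approximations for open multiclass queueing networks: Sufficient conditions involving state space collapse. *Queueing Syst.* **30** 27–88.

[25] Ye, H.-Q. and Yao, D. D. (2016). Diffusion limit of fair resource control—stationarity and interchange of limits. *Math. Oper. Res.* **41** 1161–1207.

[26] Ye, H.-Q. and Yao, D. D. (2018). Justifying diffusion approximations for multiclass queueing networks under a moment condition. *Ann. Appl. Probab.* **28** 3652–3697.
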